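# Exact Degrees of Freedom of Noncoherent MIMO Channels with Bandlimited Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver that does not know the fading must infer the channel and the data from the same noisy measurements. This paper studies the capacity pre-log of the stationary Rayleigh channel with $T$ transmit antennas, $R$ receive antennas, and a Doppler spectrum occupying an interval of length $\mu$. We prove that the pre-log equals $\max_m \min\{m,R(1-m\mu)\}$, with $m$ ranging over $1,\dots,\min\{T,R\}$, whenever $R\le4$, or $T\le2$, or $\mu\le 1/(R(R-1))$. For all other arrays the formula is proved outside finitely many explicit intervals of $\mu$, each shorter than $1/(2R)$. In particular, for $T\ge R\ge2$ the Etkin–Tse lower bound is tight if and only if $\mu\le1/R^2$. The proof treats the output as a compressed measurement of the fading and compares two information dimensions, with estimates that are uniform in the blocklength.

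## 1 Introduction

### 1.1 Setup

Consider the channel
$$Y_k=\sqrt\rho\,H_kX_k+Z_k,\qquad k=1,\dots,n,$$
where $X_k\in\mathbb C^T$, $Y_k\in\mathbb C^R$, and the $Z_k$ are i.i.d. $\mathcal{CN}(0,I)$. Input, fading and noise are independent, and neither terminal observes the fading. The capacity and its *pre-log*, or number of degrees of freedom, are
$$C(\rho)=\limsup_{n\to\infty}\frac1n\sup I(X^n;Y^n),\qquad \Pi=\limsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho},$$
where the supremum is over inputs with $\sum_k\mathbb E\|X_k\|^2\le n$. Our results also hold with lower limits, and under the peak constraint $\|X_k\|\le1$.

Much of the work on noncoherent multiple-antenna channels [2–6] assumes that

a) the fading is independent across blocks of fixed length;

b) the SNR grows while the dimension of the problem stays fixed.

In the stationary model studied here,

a) the fading has unlimited memory;

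b) the blocklength tends to infinity first, and the input may vary on a time scale that grows with the SNR.

### 1.2 Phase transition

Wu and Verdú [1] showed that robust recovery of a discrete-continuous source from random linear measurements becomes possible once the measurement rate exceeds its information dimension. They turn a noiseless dimension count into a statement about noise by means of estimates that do not deteriorate with the blocklength.

We apply this idea to the fading. Each fading coefficient has information dimension rate $\mu$ [12]. With $m$ active transmit antennas, the receiver has $R$ measurements per channel use for $m+Rm\mu$ unknowns. This suggests that $m$ streams can be sent at no loss when
$$\mu\le\mu_m\triangleq\frac1m-\frac1R,$$
and that the pre-log is
$$\Pi_0\triangleq\max_{m=1,\dots,\min\{T,R\}}\ \min\{m,\ R(1-m\mu)\}.$$

The count does not give a converse. An input can switch antennas on and off every $\Theta(\log\rho)$ channel uses, and over such a horizon a bandlimited process can be extrapolated. This changes both $h(Y^n)$ and $h(Y^n|X^n)$ by amounts of order $n\log\rho$. The main work of this paper is to compare these two corrections.

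### 1.3 Fading model

The entries of $\{H_k\}$ are independent copies of a stationary, circularly symmetric, unit-variance Gaussian process. Its spectral density $f$ is positive almost everywhere on an interval of length $\mu\in(0,1)$ and vanishes elsewhere. After a modulation we take the interval to be $[0,\mu]$.

Under a peak constraint, Lapidoth [7] proved that $\Pi=1-\mu$ for $T=R=1$. Koch and Lapidoth [8] extended this to $R=1$ and any $T$. Etkin and Tse [9] obtained
$$\Pi\ge M(1-M\mu),\qquad M=\min\{T,R\}.\tag{1}$$
Asyhari, Koch and Guillén i Fàbregas [10] describe (1) as the best known lower bound and the MIMO pre-log as unknown. A formula stated by Salim and Slock [11] is discussed in Section 5.

### 1.4 Main contributions

Section 2 introduces the functionals used in the proofs. Section 3 shows that $\Pi_0$ is achievable.

The main results are in Section 4. We prove a converse valid for any number of transmit antennas. It gives $\Pi=\Pi_0$ for every $\mu$ when $R\le4$ or $T\le2$, and for every array when $\mu\le1/(R(R-1))$. When $T\ge3$ and $R\ge5$, some explicit intervals of $\mu$ remain in which we do not determine $\Pi$.

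Section 5 identifies when the pilot-based rate (1) is optimal. Proofs are collected in Section 6.

## 2 Three functionals

Throughout, $L=\log\rho$, and $n$ is large in terms of $\rho$. Constants in $O(\cdot)$ do not depend on $n$, $\rho$ or the input. We write $A\lesssim B$ for $A\le B+o(nL)$, where first $n\to\infty$ and then $\rho\to\infty$, uniformly in the input. Integrals without limits are over the circle $z=e^{2\pi i\theta}$, $\theta\in[0,1)$.

### 2.1 Information dimension

For a random vector $A\in\mathbb C^r$ and independent $Z\sim\mathcal{CN}(0,I)$, let $\mathcal I(A)=I(A;A+Z)$. The information dimension of $A$, counted in complex dimensions, is the limit of $\mathcal I(\sqrt\rho A)/L$; see [1, Section 2.1]. With $V_k=H_kX_k$,
$$I(X^n;Y^n)=\mathcal I(\sqrt\rho V)-\mathcal I(\sqrt\rho V\mid X).\tag{2}$$

We use the following bounds and their conditional versions:
$$\mathcal I(A)\le r\log\Big(1+\frac{\mathbb E\|A\|^2}r\Big),\qquad \mathcal I(A+B)\le\mathcal I(A)+\mathcal I(B)+2r\log2.\tag{3}$$
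For the second, split the noise into two independent halves and apply data processing. Then use $\mathcal I(\sqrt2A)\le\mathcal I(A)+r\log2$.

### 2.2 Toeplitz determinants

A *weight* is an $r\times r$ matrix measure $\sigma$ on the circle with a smooth positive definite density $M$ and finitely many positive semidefinite atoms. We identify a density with its measure.

Let $\mathsf G_d(\sigma)$ be the Hermitian form $g\mapsto\int g\,d\sigma\,g^*$ on row-vector polynomials of degree less than $d$, written in the monomial basis. Put
$$\ell_d(\sigma)=\log\det\mathsf G_d(\sigma),\qquad S_d(\sigma)=\ell_d(\sigma)-d\int\log\det M .$$
The following facts are classical [15, 16].

- **(T1)** $S_d(\sigma)$ is nonnegative and nondecreasing in $d$. By approximation, $\ell_d(M)\ge d\int\log\det M$ also holds for semidefinite $M$.
- **(T2)** $M=FF^*$ for a bounded analytic $F$ on the disc such that $\log|\det F|^2$ is the harmonic extension of $\log\det M$.
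- **(T3)** (Bernstein–Szegő approximation.) Let $B_i$ be matrix polynomials of degree $i$ with $\int B_i\,d\sigma B_l^*=\delta_{il}I$. Then $W=(B_{D-1}^*B_{D-1})^{-1}$ is a weight, and $\mathsf G_D(W)=\mathsf G_D(\sigma)$. Its orthonormal polynomials are $B_i$ for $i<D$ and $z^{i-D+1}B_{D-1}$ for $i\ge D$. Moreover, $S_d(W)=S_D(W)$ for $d\ge D$.

Let $\omega=e^{2\pi i/n}$. To a sequence of vectors $x=(x_1,\dots,x_n)$ we attach
$$\nu_x=\frac\rho n\sum_kx_kx_k^*\,\delta_{\omega^k},\qquad a_d(x)=\ell_d(I+\nu_x).$$
If $g$ has degree less than $d$ and i.i.d. $\mathcal{CN}(0,1/n)$ coefficients, then $a_d(x)$ is the information about $g$ carried by the measurements $\sqrt\rho\,g(\omega^k)x_k$ in unit noise.

### 2.3 Dirichlet energy

For real functions on the circle define
$$\mathcal D(u,v)=\operatorname{Re}\sum_{k\ge1}k\,\hat u_k\overline{\hat v_k},\qquad \mathcal D_N(u,v)=\operatorname{Re}\sum_{k\ge1}\min\{k,N\}\,\hat u_k\overline{\hat v_k}.$$
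Write $\mathcal D(u)=\mathcal D(u,u)$, and likewise for $\mathcal D_N$. Expanding the Fejér kernel gives
$$\mathcal D_N(u,v)=\frac14\iint\big(u(\theta)-u(\theta')\big)\big(v(\theta)-v(\theta')\big)\frac{\sin^2\pi N(\theta-\theta')}{\sin^2\pi(\theta-\theta')}\,d\theta\,d\theta'.\tag{4}$$
The strong Szegő theorem [17] states that $S_d(e^u)\to\mathcal D(u)$ as $d\to\infty$, for smooth real $u$.

## 3 Achievability

### 3.1 Definitions

**Definition 1 (Cyclic channel).** Let $D=\lceil\mu n\rceil$ and $f_i=n\int_{i/n}^{(i+1)/n}f$. The *cyclic channel* has fading $H_k=H(\omega^k)$, where
$$H(z)=\sum_{0\le i<D}\sqrt{f_i/n}\;\Xi_i\,z^i$$
and the entries of the $R\times T$ matrices $\Xi_i$ are i.i.d. $\mathcal{CN}(0,1)$.

At each point of the circle, $H(z)$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

**Lemma 1.**

(a) The capacities under the average and peak constraints differ by $O(1)$.

(b) If $\mathbb E\|X_k\|^2\le1$ for every $k$, passing to the cyclic channel changes $I(X^n;Y^n)$ by $O(n)$.

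*Proof.* See the Appendix. ∎

From now on we work with the cyclic channel. In the original channel the optimal mutual information is nondecreasing in $n$, so we may restrict $n$ to multiples of any fixed integer.

### 3.2 Results

**Theorem 1.** For all $T$, $R$ and $\mu$, we have $\Pi\ge\Pi_0$.

*Proof.* Section 6.2. ∎

**Remark 1.** For correlated block fading, Morgenshtern et al. [4] showed that additional receive antennas can reduce the cost of channel uncertainty. MIMO versions appear in [5, 6]. Theorem 1 rests on a Jacobian count of the same kind as in [4, 5], made uniform in $n$.

## 4 Converse

### 4.1 Two determinant inequalities

Let $n=Rq$. The first inequality bounds the information dimension of an arbitrary random sequence by a single determinant.

**Theorem 2.** If $V=(V_1,\dots,V_n)$ is a random sequence in $\mathbb C^R$ with $\mathbb E\|V\|^2\le Rn$, then
$$\mathcal I(\sqrt\rho V)\le R\,\mathbb E\,a_q(V)+O(n\log L).$$

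The second compares this determinant with that of the input. For $1\le j\le R$, put
$$\alpha_j=\max\Big\{1-\frac{j-1}R,\ \sqrt{1-\frac jR}\Big\}.\tag{5}$$

**Theorem 3.** Let $x$ be deterministic with $\|x_k\|\le1$, and let $V_k=H(\omega^k)x_k$. For every $1\le j\le R$,
$$\mathbb E\,a_q(V)-a_D(x)\lesssim\Big(\frac{j-1}R+(\alpha_j-j\mu)^+\Big)nL .$$

Both theorems are proved in Section 6.3.

**Remark 2.** Theorem 2 says that the square matrix $(\omega^{ik}V_{k,r})$, with rows $k$ and columns $(i,r)$ for $i<q$, can be nearly singular only at a proportional cost in entropy. It serves the purpose that the least-singular-value estimate serves in [1, Lemma 1].

### 4.2 The exact pre-log

**Theorem 4.** For all $T$, $R$, $\mu$ and $1\le j\le R$,
$$\Pi\le j-1+R(\alpha_j-j\mu)^+.$$

*Proof.* By Lemma 1 we may assume $\|X_k\|\le1$. Given $X$, the $R$ components of $V$ are independent Gaussian sequences. Lemma 2 below gives $\mathcal I(\sqrt\rho V\mid X)\gtrsim R\,\mathbb E\,a_D(X)$. Combine this with (2) and Theorems 2 and 3. ∎

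Let $\mathcal E=\emptyset$ if $R\le4$ or $T\le2$. Otherwise let
$$\mathcal E=\bigcup_{j=3}^{\min\{T,R-1\}}\Big(\frac1j-\frac1R,\ \frac1j\sqrt{1-\frac jR}\Big).$$
Each of these intervals is shorter than $1/(2R)$.

**Theorem 5.** If $\mu\notin\mathcal E$, then
$$\Pi=\max_{m=1,\dots,\min\{T,R\}}\min\{m,\ R(1-m\mu)\}.$$
In particular, this holds in each of the following cases:

1. $R\le4$;
2. $T\le2$;
3. $\mu\le1/(R(R-1))$;
4. $\mu\ge1/3$.

*Proof.* Let $M=\min\{T,R\}$ and $\mu_0=\infty$. If $\mu\le\mu_M$, then $\Pi_0=M$. This is the pre-log when the receiver knows the fading, so Theorem 1 is tight.

Otherwise $\mu_j<\mu\le\mu_{j-1}$ for some $j\le M$, and
$$\Pi_0\ge\max\{j-1,\ R(1-j\mu)\}.\tag{6}$$
The first entry in (5) attains the maximum exactly when $(j-1)(R-j+1)\le R$. In that case the bound in Theorem 4 equals the right side of (6).

In the remaining case, $R\ge5$ and $3\le j\le R-1$. Then $\mu\notin\mathcal E$ forces $j\mu\ge\alpha_j$, and Theorem 4 gives $\Pi\le j-1\le\Pi_0$.

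Finally, cases 3 and 4 follow from $\mathcal E\subset(\mu_{R-1},1/3)$. ∎

## 5 Comparison with pilot-aided transmission

When $1/\mu$ is an integer, pilots and nearest-neighbor decoding attain (1) [10]. Suppose that $T\ge R\ge2$. Theorem 5 gives
$$\Pi=\max\{R(1-R\mu),\ R-1\}\qquad\text{for }\mu\le\frac1{R(R-1)}.$$
For every $\mu>1/R^2$, the term $m=R-1$ of $\Pi_0$ exceeds $R(1-R\mu)$. Hence **(1) is tight if and only if $\mu\le1/R^2$**. In this range the pre-log agrees with the block-fading formula of Zheng and Tse [2] for coherence time $1/\mu$.

For $R=4$ and any $T\ge4$, the whole curve is as follows.

| $\mu$ | $(0,\frac1{16}]$ | $[\frac1{16},\frac1{12}]$ | $[\frac1{12},\frac16]$ | $[\frac16,\frac14]$ | $[\frac14,\frac38]$ | $[\frac38,\frac34]$ | $[\frac34,1)$ |
|---|---|---|---|---|---|---|---|
| $\Pi$ | $4-16\mu$ | $3$ | $4-12\mu$ | $2$ | $4-8\mu$ | $1$ | $4-4\mu$ |

At $\mu=1/4$, the pre-log is twice the best value of $m(1-m\mu)$.

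Salim and Slock [11] state that $\Pi=m(1-m\mu)$ with $m=\min\{T,R,1/(2\mu)\}$. Theorem 5 confirms this value when $T\ge R\ge2$ and $\mu\le1/R^2$, but their formula is false in general. For $T=R=2$ and $\mu=1/3$ it gives $3/4$, whereas $\Pi=1$.

## 6 Proofs

### 6.1 Auxiliary results

Let $A$ and $B$ be independent, with the law of $B$ invariant under multiplication by phases. If $\psi$ is the logarithm of a sum of squared moduli of polynomials, subharmonicity gives
$$\mathbb E\,\psi(A+B)\ge\mathbb E\,\psi(A).\tag{7}$$
By the Cauchy–Binet formula, this applies to $\psi(J)=\log\det(I+\rho JJ^*)$.

**Lemma 2.** Let $A$ be a random matrix with $O(n)$ columns, each of mean squared norm $O(1)$. Form $A'$ by multiplying each column either by a fixed positive constant or by some $\sqrt{f_i}$ with $i<D$, each index $i$ being used $O(1)$ times. Then
$$\mathbb E\log\det(I+\rho AA^*)\lesssim\mathbb E\log\det(I+\rho A'A'^*).$$

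*Proof.* For small $\epsilon$, let $A_\epsilon$ consist of the columns with $f_i<\epsilon$. By Markov's inequality there are $O(n\delta_\epsilon+1)$ of them, where $\delta_\epsilon=|\{0<f<2\epsilon\}|$. Since $AA^*\preceq A'A'^*/\epsilon+A_\epsilon A_\epsilon^*$, the left side exceeds the right by at most $O(n\log\frac1\epsilon+(n\delta_\epsilon+1)L)$. Finally, $\delta_\epsilon\to0$ as $\epsilon\to0$. ∎

**Lemma 3.** Let $m\le R$, $m\mid N$ and $1\le Q\le N$. Consider the map
$$(H,X)\mapsto H(y)X(y)\bmod(y^N-1),$$
where $H$ is $R\times m$ of degree less than $Q$, and $X$ is $m\times1$ of degree less than $N$. At some point its Jacobian has rank at least $\min\{RN,\ mN+RmQ-m^2\}$.

*Proof.* Work with values at the $N$th roots of unity. Split these into $m$ sets of equal size, and let $X$ equal the $t$th unit vector on the $t$th set. The Jacobian is then a direct sum, over these sets $\Omega$, of the maps
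$$\Phi_H(v,g)=\big(v(y)+H(y)g_y\big)_{y\in\Omega}.$$
Here $v$ is a $\mathbb C^R$-valued polynomial of degree less than $Q$, and $g_y\in\mathbb C^m$. Choose $H$ generic, so that each $\Phi_H$ has maximal rank and each $H(y)$ is injective. It suffices to show that if $\Phi_H$ is not onto, its kernel has dimension at most $m$.

Let $\mathcal U\ne0$ be the annihilator of the range. It consists of the $(u_y)$ that annihilate every $v$ and satisfy $u_y^{\mathsf T}H(y)=0$. Fix $(v,g)$ in the kernel.

Since the rank is maximal, a first-order perturbation of $H$ maps the kernel into the range. Thus $\sum_yu_y^{\mathsf T}H'(y)g_y=0$ for every $u\in\mathcal U$ and every $H'$ of degree less than $Q$. Taking $H'$ with one nonzero column shows that $\mathcal U$ is closed under pointwise multiplication by each coordinate of $g$. It is therefore closed under multiplication by polynomials in these coordinates. Hence some nonzero $u\in\mathcal U$ is supported on a level set $\{y:g_y=c\}$.

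By interpolation, this set has more than $Q$ points. The polynomial $v+Hc$ vanishes on it, so it is zero. Injectivity of $H(y)$ now gives $g\equiv c$ and $v=-Hc$. ∎

**Lemma 4.** Let $\sigma$ be an $r\times r$ weight with density $M$, and let $U=\log\det M$.

(a) If $\sigma_1$ is a leading principal block with density $M_1$, and $M/M_1$ is the Schur complement, then
$$S_d(\sigma_1)+S_d(M/M_1)\le S_d(\sigma).$$

(b) $S_d(I+\sigma)+S_d\big((I+M^{-1})^{-1}\big)\le S_d(\sigma)$.

(c) If $M\succeq I$, and $A$ is a square matrix polynomial of degree at most $D$ that is invertible on the circle, then
$$S_d(A\sigma A^*)\le S_{d+D}(\sigma)+D\int U+S_d(AA^*).$$

(d) If $\gamma$ is real and $e^\gamma$ is a trigonometric polynomial of degree at most $K$, then
$$S_d(e^\gamma\sigma)\le S_{d+K}(\sigma)+2\mathcal D(\gamma,U)+r\mathcal D(\gamma).$$

(e) If instead $\gamma$ is a real trigonometric polynomial of degree at most $N$, with $|\gamma|\le L$ and $L\ge1$, then the inequality in (d) holds with $K=N\lceil10L\rceil$, up to an additive error $O\big(e^{-L}(d+NL^2+NL\|U\|_2)\big)$.

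Part (d) is a one-sided, finite-size form of the scalar multiplication rule for the Szegő–Widom constant [18].

*Proof.* (a) The Schur complement of $\mathsf G_d(\sigma_1)$ in $\mathsf G_d(\sigma)$ is obtained by minimizing over the first block of polynomials. Dropping the atoms and minimizing pointwise bounds it below by $\mathsf G_d(M/M_1)$.

(b) The form $(I+M^{-1})^{-1}$ at $g$ is the minimum of $|g_1|^2+g_2Mg_2^*$ over $g_1+g_2=g$. Hence
$$\mathsf G_d\big((I+M^{-1})^{-1}\big)\preceq\big(I+\mathsf G_d(\sigma)^{-1}\big)^{-1}.$$
Take determinants. The integral terms cancel.

(c) The form $\mathsf G_{d+D}(\sigma)$ dominates $I$, so compressing it to the range of $g\mapsto gA$ cannot increase its determinant. Thus $\ell_d(A\sigma A^*)-\ell_d(AA^*)\le\ell_{d+D}(\sigma)$.

(d) Constant factors do not affect $S_d$. By the Fejér–Riesz theorem and continuity, we may assume that $e^\gamma=|p|^2$, with $p$ monic and having distinct zeros $\zeta_1,\dots,\zeta_K$ in the open disc.

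Division by $p$ with remainder is a change of basis of determinant $\pm1$. So $\ell_{d+K}(\sigma)-\ell_d(|p|^2\sigma)$ is the log-determinant of the quotient form on remainders.

By (T2), $\int g\,d\sigma g^*\ge\|gF\|_{H^2}^2$. The least squared $H^2$ norm with prescribed values at the $\zeta_i$ is given by the inverse of the matrix $\big((1-\zeta_i\bar\zeta_l)^{-1}\big)$. By Cauchy's determinant formula, the Vandermonde factors cancel against those from evaluating the remainder. We obtain
$$\ell_{d+K}(\sigma)-\ell_d(|p|^2\sigma)\ge\sum_i\log|\det F(\zeta_i)|^2+r\sum_{i,l}\log(1-\zeta_i\bar\zeta_l).$$
Now $\hat\gamma_0=0$ and $\hat\gamma_k=-\frac1k\sum_i\bar\zeta_i^k$ for $k\ge1$. So the right side equals $K\int U-2\mathcal D(\gamma,U)-r\mathcal D(\gamma)$.

(e) Write $\sum_{i\le\lceil10L\rceil}\gamma^i/i!=e^{\gamma+\beta}$. Taylor's theorem gives $|\beta|\le e^{-L}$ and $|\beta'|\le e^{-L}|\gamma'|$. Bernstein's inequality gives $|\gamma'|\le2\pi NL$. Apply (d) to $\gamma+\beta$ and use $|\mathcal D(\beta,v)|\le\|\beta'\|_2\|v\|_2$. ∎

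**Lemma 5.** Let $M$ be a smooth positive definite $T\times T$ density with log-eigenvalues $m_1\ge\dots\ge m_T$.

(a) There are smooth functions $\tilde m_t$ with $\|\tilde m_t-m_t\|_2=O(1)$ and $\sum_tS_d(e^{\tilde m_t})\le S_d(M)$ for all $d$.

(b) If $T\ge R$, then $\mathbb E\big\|\log\det(HMH^*)-\sum_{t\le R}m_t\big\|_2^2=O(1)$.

The constants depend only on $T$.

*Proof.* Let $G$ be either a standard Gaussian $t\times T$ matrix or the first $t$ rows of a Haar unitary. Fix a point of the circle and diagonalize $M$ there, which preserves the law of $G$. Let $G_1$ be the first $t$ columns of $G$. By the Cauchy–Binet formula,
$$\log|\det G_1|^2\le\log\det(GMG^*)-\sum_{i\le t}m_i\le\log\det(GG^*).$$
Both bounds have finite second moments. Integrating over the circle proves (b).

It also yields a constant unitary $O$ for which the successive scalar Schur complements $e^{\tilde m_t}$ of $OMO^*$ satisfy $\|\tilde m_t-m_t\|_2=O(1)$. Iterating Lemma 4(a) completes (a). ∎

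### 6.2 Proofs of results in Section 3

**Proof of Theorem 1.** Use $m\le\min\{T,R\}$ antennas with i.i.d. $\mathcal{CN}(0,I/m)$ inputs. Given $X$, the vector $V$ lies in a subspace of dimension at most $RmD$. Hence
$$\mathcal I(\sqrt\rho V\mid X)\le RmDL+O(n).$$
Let $\kappa=\min\{R,m+Rm\mu\}$ and $F(\rho)=\mathcal I(\sqrt\rho V)$. By (2), it suffices to show that $F(\rho)\gtrsim\kappa'nL$ for each $\kappa'<\kappa$.

*Linearization.* We add up the information gained between successive scales, as in the local entropy averages of [14]. For $\rho\ge2$ write
$$(H,X)=\sqrt{1-1/\rho}\,(H',X')+\rho^{-1/2}(H'',X''),$$
with two independent copies of $(H,X)$ on the right. By the I-MMSE relation [13], $F(\rho^2)-F(\rho)$ is an integral of the MMSE of $V$. Revealing $(H',X')$ can only lower that MMSE. Therefore
$$\begin{aligned}F(\rho^2)-F(\rho)&\ge\mathcal I(\rho V\mid H',X')-\mathcal I(\sqrt\rho V\mid H',X')\\&\ge\mathcal I\big(\sqrt\rho\,(H''X'+H'X'')\mid H',X'\big)-O(n).\end{aligned}$$
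The second step uses (3) and the identity
$$\rho V=(\rho-1)H'X'+\sqrt{\rho-1}\,(H''X'+H'X'')+H''X''.$$

Write $X_k=X(\omega^k)$ for a polynomial $X(z)$ of degree less than $n$; its coefficients are i.i.d. Gaussian. Let $J$ be the matrix of
$$(h,x)\mapsto hX+Hx\bmod(z^n-1),\qquad \deg h<D,\quad\deg x<n.$$
The discrete Fourier transform and Lemma 2 give
$$F(\rho^2)-F(\rho)\gtrsim\mathbb E\log\det(I+\rho JJ^*).\tag{8}$$

*Reduction to fixed size.* Fix a large multiple $N$ of $m$ and a small $\epsilon>0$. Let $n=Nw$, $Q=\lfloor\mu N\rfloor$ and $w'=\lceil\epsilon w\rceil$. By (7), the right side of (8) does not increase if we set coefficients of $H$ and $X$ to zero. Keep only
$$H=\sum_{i<Q}z^{iw}H_i(z),\qquad X=\sum_{i<N}z^{iw}X_i(z),\qquad\deg H_i,\ \deg X_i<w'.$$
Restrict $h$ and $x$ to the same form, with $\deg h_i,\deg x_i<w-w'$.

Products of these pieces have degree less than $w$. So $J$ now acts as multiplication by the Jacobian of Lemma 3, evaluated at the coefficients $H_i(z),X_i(z)$. That Jacobian has an $r\times r$ submatrix $J_0$ whose determinant is a nonzero polynomial, where $r=\min\{RN,mN+RmQ-m^2\}$. By (T1),
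$$\log\det(I+\rho JJ^*)\ge(w-w')\Big(rL+\int\log|\det J_0|^2\Big).$$
At each $z$, the entries of $H_i(z)$ and $X_i(z)$ are independent Gaussians whose variances are bounded above and below uniformly in $n$. The integral therefore has expectation at least $-O_{N,\epsilon}(1)$.

Choose $N$ and $\epsilon$ so that $(1-\epsilon)r/N>\kappa'$. Then there is a constant $C$ such that, for all $\rho\ge2$,
$$\liminf_{n}\frac{F(\rho^2)-F(\rho)}n\ge\kappa'\log\rho-C.$$
Apply this at $\rho^{1/2},\rho^{1/4},\dots$, down to the last value that is at least 2. Summing gives $\liminf_nF(\rho)/n\ge\kappa'L-O(\log L)$. ∎

### 6.3 Proofs of results in Section 4

**Proof of Theorem 2.** We reveal a random matrix polynomial that nearly annihilates $V$. Given $V$, let
$$P(z)=(z^q+2)I_R+P_0(z),$$
where the rows of $P_0$ are independent copies of $g_0+\sqrt{\rho/n}\,g_1$. Here $g_0$ and $g_1$ are independent and have degree less than $q$. The coefficients of $g_0$ are i.i.d. $\mathcal{CN}(0,1/n)$, and $g_1$ has density proportional to $\exp\big(-\mathsf G_q(I+\nu_V)[g_1]\big)$.

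Each row has $n$ random coefficients, with conditional covariance between $I/n$ and $2\rho I/n$. The entropy of a monic polynomial will mean that of its non-leading coefficients. We have
$$h(P\mid V)\ge Rn\log(\rho/n)-R\,\mathbb E\,a_q(V).$$

Let $Y=\sqrt\rho V+Z$. Since $\mathbb E\,\mathsf G_q(I+\nu_V)[g_1]=n$, we get $\sum_k\mathbb E\|P(\omega^k)Y_k\|^2=O(n\rho)$. Consequently
$$h(Y\mid P)\le RnL-\Lambda+O(n),\qquad\Lambda\triangleq\sum_k\mathbb E\log|\det P(\omega^k)|^2.$$
As $h(Y)\le h(Y\mid P)+h(P)-h(P\mid V)$, it remains to prove
$$h(P)\le\Lambda-Rn\log n+O(n\log L).\tag{9}$$

We do this in coordinates built from the zeros of nested minors. Such coordinates come from the theory of monopoles [19, 20]. Let $A_i$ be the leading $i\times i$ block of $P$, and let $p_i=\det A_i$, which is monic of degree $iq$. Its zeros $\zeta_l$ are almost surely distinct; let $\Delta_i$ be their Vandermonde product.

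Since $P$ has a bounded density and Gaussian tails, the logarithm of any nonzero polynomial in its coefficients is integrable. We also use the following consequence of log-polar coordinates: for a complex random variable $\xi$,
$$h(\xi)\le\mathbb E\log|\xi|^2+\log\big(2\pi e\,\mathbb E\big|\log|\xi|^2\big|\big).\tag{10}$$

*Step 1: the zeros.* By (7), $\mathbb E\log|p_i(z)|\ge0$ when $|z|=1$ or $z=0$. On the circle, $\mathbb E|p_i(z)|^2=O(\rho^i)$, so $\mathbb E\big|\log|p_i(z)|\big|=O(L)$ there. The identities
$$\sum_l\log^+|\zeta_l|=\int\log|p_i|,\qquad\sum_l\log|\zeta_l|=\log|p_i(0)|$$
then give $\mathbb E\sum_l\big|\log|\zeta_l|\big|=O(L)$.

Order the zeros uniformly at random. By (10), their joint entropy is at most $-iq\log n+O(n\log L)$. The map from zeros to coefficients is $(iq)!$-to-one, with complex Jacobian $\pm\Delta_i$. Hence
$$h(p_i)\le\mathbb E\log|\Delta_i|^2-2iq\log n+O(n\log L).\tag{11}$$

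*Step 2: adding a row and a column.* Write
$$A_{i+1}=\begin{pmatrix}A_i&w\\v&y\end{pmatrix},\qquad p_{i+1}=yp_i-v\operatorname{adj}(A_i)\,w.$$
Fix $A_i$. Each matrix $\operatorname{adj}A_i(\zeta_l)$ has rank one, so
$$(v\operatorname{adj}(A_i)\,w)(\zeta_l)=\beta_l(v)\,\eta_l(w)$$
for linear functionals $\beta_l$ and $\eta_l$. Normalize $\beta_l$ to have norm $\sqrt n$, and regard $\beta=(\beta_l)$ and $\eta=(\eta_l)$ as square matrices of size $iq$.

By the residue theorem, $\sum_l\beta_l(v)\eta_l(w)/p_i'(\zeta_l)$ is the coefficient of $z^{-1}$ in the expansion of $vA_i^{-1}w$ at infinity. Since $A_i^{-1}=z^{-q}(I+O(1/z))$, this bilinear form is block anti-triangular in the monomial basis, with identity blocks on the antidiagonal. Therefore
$$|\det\beta\,\det\eta|=\prod_l|p_i'(\zeta_l)|=|\Delta_i|^2.$$

Divide $p_{i+1}$ by $p_i$. The quotient is $y$ plus a function of $(v,w)$, and the remainder takes the values $-\beta_l(v)\eta_l(w)$ at the $\zeta_l$. So the map $(v,w,y)\mapsto(\beta(v),p_{i+1})$ is injective off a null set. Its complex Jacobian has modulus
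$$\frac{|\det\beta\,\det\eta|}{|\Delta_i|}\prod_l|\beta_l(v)|=|\Delta_i|\prod_l|\beta_l(v)|.$$

Given $V$, the row $v$ is independent of $A_i$. Thus, given $(V,A_i)$, each $\beta_l(v)$ is a centered Gaussian with variance in $[1,2\rho]$. The change of variables, subadditivity of entropy and (10) give
$$h(A_{i+1})-h(A_i)\le h(p_{i+1})-\mathbb E\log|\Delta_i|^2+O(n\log L).\tag{12}$$

*Step 3: summation.* Since $A_1=p_1$, summing (11) and (12) over $i<R$ yields
$$h(P)\le h(p_R)-(R-1)n\log n+O(n\log L).$$
The values $p_R(\omega^k)-1$ are obtained from the $n$ free coefficients of $p_R$ by $\sqrt n$ times a unitary map. By (10),
$$h(p_R)\le\Lambda-n\log n+O(n\log L).$$
This proves (9). ∎

**Proof of Theorem 3.** Padding $x$ with zero coordinates, we may assume $T\ge R$. Write $\alpha=\alpha_j$, so that
$$\alpha\le1,\qquad R\alpha\ge R-j+1,\qquad R\alpha^2\ge R-j.\tag{13}$$

*Step 1: the profile of the input.* Apply (T3) to $I+\nu_x$ to obtain $W$. Put
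$$U=\log\det W,\qquad S_*=S_D(W)=a_D(x)-D\int U,\qquad\sigma=W+\nu_x.$$
Every orthonormal polynomial $B$ of $W$ satisfies $\int B\,(I\,d\theta+d\nu_x)B^*=I$. Expressing $\mathsf G_d(\sigma)$ in this basis and using $\log\det(I+A)\le\operatorname{tr}A$ gives
$$S_d(\sigma)\le S_*+Td\qquad\text{for all }d.\tag{14}$$

Also, $\int\operatorname{tr}W\le T+\rho$ and $\int\operatorname{tr}W^{-1}\le T$. Let $u_1\ge\dots\ge u_T$ be the log-eigenvalues of $W$, clipped to $[0,L]$. The two trace bounds show that clipping changes each log-eigenvalue by $O(1)$ in the norm $\|\cdot\|_2$. In particular,
$$\int U=\sum_t\int u_t+O(1),\qquad S_*=O(nL).$$

*Step 2: a threshold.* Define, pointwise on the circle,
$$c=\max\Big\{0,\ \max_{j\le i\le R}\frac{u_1+\dots+u_i-(j-1)L}{R\alpha-R+i}\Big\},$$
$$b=\max\{c,u_R\},\qquad p=\sum_{t\le T}(u_t-b)^+,\qquad\gamma=b-\alpha c.$$
By (13), the denominators are at least 1, and each fraction is at most $u_j$. Hence
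$$0\le c\le b\le u_j\le L,\qquad0\le\gamma\le L.$$
Only indices $t\le R$ contribute to $p$, and
$$p+Rb=\sum_{t\le R}\max\{u_t,c\}=\max_{j\le i\le R}\big(u_1+\dots+u_i+(R-i)c\big).$$
By the definition of $c$, there is therefore a function $s$ with
$$p+Rb=(j-1)L+R\alpha c-s,\qquad s\ge0,\qquad sc=0.\tag{15}$$

*Step 3: choice of a frequency cutoff.* Lemma 5(a), applied to $W$, and the strong Szegő theorem give functions $\tilde u_t$ with $\|\tilde u_t-u_t\|_2=O(1)$ and $\sum_t\mathcal D(\tilde u_t)\le S_*$. Since $\mathcal D_N(v)\le N\|v\|_2^2$, it follows that $\mathcal D_n(u_t)=O(nL)$.

Let $v^\circ$ denote the Fejér mean of $v$, with Fourier coefficients $(1-|k|/N)^+\hat v_k$. Then
$$N\|v-v^\circ\|_2^2=\sum_k\min\{k^2/N,\ N\}\,|\hat v_k|^2 .$$
Summed over all powers of two $N\le n$, the right side is $O(\mathcal D_n(v))$. We can therefore fix a power of two $N\in[n/L,\ n/\sqrt L]$ such that
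$$\sum_tN\|u_t-u_t^\circ\|_2^2=O(nL/\log L).$$

Write $v\approx v'$ if $N\|v-v'\|_2^2=O(nL/\log L)$, in expectation when the functions are random. Call $v$ *tame* if it is an $O(1)$-Lipschitz function of $(u_1,\dots,u_T)$. The functions $c$, $b$, $p$, $\gamma$ and $u_t\wedge b=\min\{u_t,b\}$ are tame.

For tame $v$, (4) gives $\mathcal D_N(v)=O(nL)$. Moreover $v^\circ\approx v$, because by Parseval's identity $\|v-v^\circ\|_2^2$ is within constant factors of $N\int_0^{1/N}\|v(\cdot+h)-v\|_2^2\,dh$.

Suppose that $v$ and $w$ are tame and $w'\approx w$. Since $v^\circ$ has degree less than $N$, and $N\ge n/L$, the Cauchy–Schwarz inequality gives
$$\mathcal D(v^\circ,w')=\mathcal D_N(v,w)+o(nL),\qquad n\int w'=n\int w+o(nL).\tag{16}$$

Put $K=N\lceil10L\rceil$ and $d=q+D+2K$. Then $d=O(n\sqrt L)$, so errors of size $O(d)$ are negligible. Each use of Lemma 4(e) below involves a log-determinant of norm $O(L)$, so its error is negligible too.

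*Step 4: truncation at level $b$.* Define
$$\sigma'=I+e^{-b^\circ}\sigma,\qquad W'=I+e^{-b^\circ}W,\qquad A=(I+e^{b^\circ}W^{-1})^{-1}.$$
Then $W'$ is the density of $\sigma'$. Moreover,
$$p'\triangleq\log\det W'\approx p,\qquad\log\det A=U-Tb^\circ-p'.$$
By (14) and parts (e), (b) and (e) of Lemma 4, respectively,
$$\begin{aligned}
S_d(e^{-b^\circ}\sigma)&\lesssim S_*-2\mathcal D(b^\circ,U)+T\mathcal D(b^\circ),\\
S_d(\sigma')+S_d(A)&\le S_d(e^{-b^\circ}\sigma),\\
S_{d-K}(e^{b^\circ}A)&\lesssim S_d(A)+2\mathcal D(b^\circ,U-Tb^\circ-p')+T\mathcal D(b^\circ).
\end{aligned}$$
Adding these inequalities and using (16),
$$S_d(\sigma')+S_{d-K}(e^{b^\circ}A)\lesssim S_*-2\mathcal D_N(b,p).$$

The $t$th log-eigenvalue of $e^{b^\circ}A=(e^{-b^\circ}I+W^{-1})^{-1}$ is $\approx u_t\wedge b$. Lemma 5(a) therefore gives functions $\tilde m_t\approx u_t\wedge b$ with
$$\sum_tS_K(e^{\tilde m_t})\le S_{d-K}(e^{b^\circ}A).$$
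Apply Lemma 4(e), with size parameter $0$, to the scalar weight $e^{\tilde m_t}$ and the exponent $-(u_t\wedge b)^\circ$. Since $S_0=0$, (16) gives $S_K(e^{\tilde m_t})\gtrsim\mathcal D_N(u_t\wedge b)$. Dropping the nonnegative terms with $t>R$, we obtain
$$S_d(\sigma')\lesssim S_*-2\mathcal D_N(b,p)-\sum_{t\le R}\mathcal D_N(u_t\wedge b).\tag{17}$$

*Step 5: passing through the channel.* Complete $H$ to a $T\times T$ matrix polynomial $\hat H$ by adding independent rows of the same law. Almost surely $\hat H$ is invertible on the circle. Since $\hat H(z)$ is standard Gaussian at each point, the bound $\log\det\le\operatorname{tr}$ gives $\mathbb E\,S_d(\hat H\hat H^*)=O(d)$. By Lemma 4(a) and (c),
$$\mathbb E\,S_{q+K}(H\sigma'H^*)\lesssim S_d(\sigma')+D\int p.$$

Let $\tau=e^{\gamma^\circ}H\sigma'H^*$. By Lemma 5(b), $\log\det(HW'H^*)\approx p$. Lemma 4(e), (16) and (17) now give
$$\mathbb E\,\ell_q(\tau)\lesssim S_*+D\int p+q\int(p+R\gamma)-\mathcal Q,\tag{18}$$
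where
$$\mathcal Q=\sum_{t\le R}\mathcal D_N(u_t\wedge b)+2\mathcal D_N(b,p)-2\mathcal D_N(\gamma,p)-R\,\mathcal D_N(\gamma).$$

Next we compare $\ell_q(\tau)$ with $a_q(V)$. Put $\nu'=e^{-\alpha c^\circ}\nu_V$. Since $\gamma^\circ\ge0$, we have $\tau\succeq HH^*+\nu'$.

The atoms of $\nu_V$ have rank one. Multiplying one of them by $e^\lambda$, with $\lambda\ge0$, raises the log-determinant by at most $\lambda$. As $c^\circ\ge0$ has degree less than $n$,
$$a_q(V)\le\ell_q(I+\nu')+\alpha\sum_kc^\circ(\omega^k)=\ell_q(I+\nu')+n\alpha\int c .$$
The function $G\mapsto\log\det(I+G)-\log\det G$ is decreasing, so
$$\ell_q(I+\nu')\le\ell_q(I+\tau)\le\ell_q(\tau)+\ell_q(I+HH^*)-\ell_q(HH^*).$$
By (T1) and the trace bound, the last difference has expectation $O(n)$.

Insert (18), and use $n=Rq$ and $S_*=a_D(x)-D\int U$. We obtain
$$\mathbb E\,a_q(V)-a_D(x)\lesssim q\int(p+Rb)-D\sum_{t\le T}\int(u_t\wedge b)-\mathcal Q.$$
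By (15) and $\sum_t(u_t\wedge b)\ge jc$, this gives
$$\mathbb E\,a_q(V)-a_D(x)\lesssim q(j-1)L+n(\alpha-j\mu)\int c-\mathcal Q.\tag{19}$$

*Step 6: the energy term is nonnegative.* Substituting $\gamma=b-\alpha c$ gives
$$\mathcal Q=\sum_{t\le R}\big[\mathcal D_N(u_t\wedge b)-\mathcal D_N(b)\big]+2\alpha\,\mathcal D_N(c,\,p+Rb)-R\alpha^2\,\mathcal D_N(c).$$
We bound the terms as follows.

- For $t\le j$, the bracket vanishes because $b\le u_j$.
- For $j<t\le R$, we have $b=\max\{c,u_t\wedge b\}$. By (4), $\mathcal D_N(b)\le\mathcal D_N(c)+\mathcal D_N(u_t\wedge b)$, so the bracket is at least $-\mathcal D_N(c)$.
- Since $c,s\ge0$ and $cs=0$, (4) gives $\mathcal D_N(c,s)\le0$. By (15), $\mathcal D_N(c,p+Rb)\ge R\alpha\,\mathcal D_N(c)$.

Together with (13), these give
$$\mathcal Q\ge\big(R\alpha^2-(R-j)\big)\mathcal D_N(c)\ge0.$$
Since $0\le c\le L$, the theorem follows from (19). ∎

## 7 Concluding remarks

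For bandlimited Rayleigh fading, comparing the number of measurements with the information dimension of the unknowns gives the exact pre-log in all the cases of Theorem 5. These include every antenna configuration at sufficiently small Doppler spread. In these cases i.i.d. Gaussian signaling on a fixed set of antennas attains the pre-log, and transmit antennas beyond the $R$th do not increase it.

Two questions remain open. First, we have not determined $\Pi$ for $\mu\in\mathcal E$, and we do not claim that $\Pi=\Pi_0$ there. Matching $\Pi_0$ by our argument would require $\alpha=1-(j-1)/R$, and then the coefficient $R\alpha^2-(R-j)$ in Step 6 is negative exactly when $(j-1)(R-j+1)>R$. Second, the converse uses that the spectrum is a single interval, through the bound on the degree of $H(z)$. It does not determine the pre-log of multiband spectra.

## Appendix: Proof of Lemma 1

(a) Given an input satisfying the average constraint, let $b_k=\max\{1,\lceil\|X_k\|\rceil\}$ and $\hat X_k=X_k/b_k$. Let $\hat Y$ be the output for $\hat X$. Since $\sum_k\mathbb E\,b_k\le2n$, the entropy of $(b_k)$ is $O(n)$.

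Given $(b_k)$, the vectors $Y_k/b_k$ are the outputs for $\hat X$ with weaker noise. Hence
$$h(Y)\le h(\hat Y)+2R\sum_k\mathbb E\log b_k+O(n)\le h(\hat Y)+O(n).$$
By data processing, $h(Y\mid X)\ge h(\hat Y\mid\hat X)$. Thus $I(X;Y)\le I(\hat X;\hat Y)+O(n)$.

(b) Let $\Sigma$ and $\Sigma'$ be the $n\times n$ covariance matrices of one fading entry in the original and cyclic channels. Both depend linearly on $f$, with trace norm at most $n\|f\|_1$. For a fixed trigonometric polynomial $f$, their difference has trace norm $O(1)$. By approximation, the difference has trace norm $o(n)$ for every integrable $f$.

The Powers–Størmer inequality $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_F^2\le\|\Sigma-\Sigma'\|_1$ [21] then gives a coupling of the two fading processes with total mean squared difference $o(n)$. For fixed $\rho$, the noiseless outputs also differ by $o(n)$ in mean square. Apply (3) to both terms of (2). ∎
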